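\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\spi}[1]{{#1}^{-\mathrm{sp}}}
\newcommand{\spt}[1]{{#1}^{*\mathrm{sp}}}
\newcommand{\BS}{Brian\c{c}on-Skoda}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

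\title{The coefficients in the special Brian\c{c}on-Skoda theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an ideal $I$ of analytic spread $\ell\geq 2$ in a pseudo-rational local ring of any characteristic satisfies $\ov{I^{\ell+w}}\subseteq \ov{I}\,I^{w+1}$, and that no higher rational power of $I$ can replace $\ov I$, even in a regular ring. If the ring is regular, or is excellent with perfect residue field, we replace the maximal ideal in Epstein's special \BS\ theorem by the special part of the integral closure of $I$. Along the way, the Huneke-Itoh intersection theorem is extended to arbitrary ideals.
\end{abstract}

\maketitle

\section{Introduction}

A \BS\ theorem writes each element of $\ov{I^N}$ as a linear combination of elements of a lower power of $I$. It is natural to ask where the coefficients can be chosen. Epstein gave one answer in terms of the following ideal.

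\begin{defn}[\cite{Ep}]
Let $I$ be an ideal of a Noetherian local ring $(R,\m)$. The \emph{special part} of its integral closure is
\[
\spi I=\{x\in R \mid x^q\in \ov{\m I^q} \text{ for some } q\geq 1\}.
\]
\end{defn}

\begin{thm}[{Special \BS\ theorem \cite[Corollary 7.5]{Ep}}]\label{thm:Ep}
Let $(R,\m)$ be a weakly $F$-regular local ring of characteristic $p>0$, and let $I$ be a proper ideal with $n$ generators. Then $\spi{(I^{n+w})}\subseteq \m I^{w+1}$ for all $w\geq 0$.
\end{thm}

Epstein asks for the same statement in characteristic zero and in mixed characteristic. This much follows quickly from the ordinary \BS\ theorem (see Proposition~\ref{prop:easy}). Our purpose is to find out how far the coefficient ideal $\m$ can be shrunk.

Write $\ell=\ell(I)$ for the analytic spread. The ordinary containment $\ov{I^{\ell+w}}\subseteq I^{w+1}$ goes back to Brian\c{c}on and Skoda \cite{BrS}. It was proved for regular rings by Lipman and Sathaye \cite{LS} and for excellent $F$-rational rings by Aberbach and Huneke \cite{AH01}. Ma, McDonald, R.G. and Schwede \cite{MMRS} recently proved it for pseudo-rational rings, completing work of Lipman and Teissier \cite{LT}. Their proof applies to the following class of rings, named in \cite{Ly}.

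\begin{defn}
For a Noetherian domain $R$, let $\ft(R)$ be the ideal of elements $c$ with this property: for the blowup $Y$ of any nonzero ideal, multiplication by $c$ on $R$ factors in the derived category through the natural map $\iota\colon R\to\RG(Y,\cO_Y)$. We call $R$ a \emph{birational derived splinter} if $\ft(R)=R$.
\end{defn}

Birational derived splinters are normal, and they include all pseudo-rational local rings, hence all regular ones \cite[\S 3]{MMRS}. They also include the weakly $F$-regular local rings, since these are splinters \cite{HH94} and therefore derived splinters \cite{Bh12}.

Several coefficient theorems are known. For regular rings containing a field (with a further hypothesis in \cite{Li}), one can use the unmixed part of a power of $I$ \cite{AH93}, an adjoint ideal \cite{Li}, or the coefficient ideal of \cite{AH96}. These can be small for particular ideals, but each is the unit ideal when $I=\m$. For Cohen-Macaulay $F$-rational rings, Aberbach and Hosry \cite[Theorem 3.9]{AHo} show that the coefficients for $\ov{I^\ell}$ lie in the intersection $I_{<\ell}$ of the primary components of $I$ of height less than $\ell$. They raise the question of whether the coefficients lie in $I$. We show that for $\ell\geq 2$ this is always true up to integral closure.

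\begin{thm}\label{thm:main}
Let $(R,\m)$ be a pseudo-rational local ring, or more generally a universally catenary local birational derived splinter. Let $I$ be a proper ideal of analytic spread $\ell\geq 2$, and let $w\geq 0$.
\begin{enumerate}
\item We have $\ov{I^{\ell+w}}\subseteq \ov I\, I^{w+1}$.
\item Suppose that $R$ is regular, or is excellent with perfect residue field. Then
\[
\spi{(I^{\ell+w})}\subseteq \spi I\, I^{w+1}.
\]
If moreover $\ell\geq 3$, then $\ov{I^{\ell+w}}\subseteq \spi I\, I^{w+1}$.
\item If $R$ is regular and $I\subseteq\m^r$, then $\spi{(I^{\ell+w})}\subseteq \m^{r(\ell-1)+1}I^{w+1}$.
\end{enumerate}
\end{thm}

Part (1) enlarges the left side of Theorem~\ref{thm:Ep} and shrinks its right side. It also lowers the exponent of \cite{LS,MMRS} by one for every integrally closed ideal with $\ell\geq2$ (Corollary~\ref{cor:closed}). When $R$ is Cohen-Macaulay and $\hgt I=\ell$, part (1) is a consequence of the ordinary \BS\ theorem and the intersection theorem of Huneke \cite{Hu} and Itoh \cite{It}. What is new in (1) is that no condition on the height is needed.

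The coefficient in (1) is the best possible among rational powers of $I$. In fact we determine all containments of this shape.

\begin{thm}\label{thm:range}
Let $R$ be any regular local ring, and let $2\leq\ell\leq\dim R$. Let $N,k\geq 1$ be integers and let $t\geq 0$ be rational. Then $\ov{I^N}\subseteq \ov{I^t}\,I^k$ holds for all ideals $I$ of $R$ of analytic spread $\ell$ if and only if
\[
k\leq N-\ell+1\qquad\text{and}\qquad k+t\leq N-\ell+2 .
\]
\end{thm}

Here, for ideals $\fa, I$ of a Noetherian domain and rational $s,t\geq0$, the ideal $\ov{\fa^sI^t}$ consists of the $x$ with $x^q\in\ov{\fa^{qs}I^{qt}}$, where $q$ is a common denominator. Equivalently, $v(x)\geq sv(\fa)+tv(I)$ for every discrete valuation $v$ that is nonnegative on the ring. In particular $\spi I=\bigcup_{s>0}\ov{\m^sI}$.

\emph{From now on, unless we say otherwise, $(R,\m)$ is a Noetherian local domain.} We write $R(X)=R[X]_{\m R[X]}$. This is a faithfully flat extension with infinite residue field, and it commutes with integral closure and primary decomposition of ideals. Our reference for integral closure is \cite{HS}.

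\section{Coefficient vectors}\label{sec:vectors}

We begin with the construction used in \cite[\S 2]{MMRS}, arranged so that it produces coefficients. Fix a nonzero ideal $J=(f_1,\dotsc,f_n)$ and an integer $k\geq1$, and put $N=n+k-1$.

The ideal $(X_1,\dotsc,X_n)^k$ of $R[X_1,\dotsc,X_n]$ has a graded free resolution $\mathbb F$ of length $n-1$ in which $\mathbb F_i$ is generated in degree $k+i$ \cite{BE}. Substituting $f_i$ for $X_i$ gives a complex $(F,\partial)$ of free $R$-modules whose differentials have entries in $J$. The module $F_0$ has a basis $\{e_\beta\}_{|\beta|=k}$, and $e_\beta\mapsto f^\beta$ defines a map of complexes $\epsilon\colon F\to R$.

Let $Y$ be an integral proper $R$-scheme on which $\cL=J\cO_Y$ is invertible. Define a subcomplex $G$ of $F\otimes\cO_Y$ by
\[
G_i=F_i\otimes\cL^{n-1-i}\qquad(0\leq i\leq n-1).
\]
The sheafification of $\mathbb F(N)$ resolves $\cO(N)$ on $\mathbb P^{n-1}_R$ by vector bundles, and $G$ is its pullback along $(f_1:\dots:f_n)$. So the augmented complex $G\xrightarrow{\epsilon}\cL^N\to0$ is exact and locally split. In the derived category of $Y$ we obtain a map
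\[
\theta_Y\colon \cL^N\simeq G\longrightarrow F\otimes\cO_Y ,
\]
whose formation commutes with pullback.

\begin{defn}
Let $x\in R$ be a section of $\cL^N$, and let $\phi\colon\RG(Y,\cO_Y)\to R$ satisfy $\phi\iota=c$. Regard $\theta_Y(x)$ as an element of $H^0(F\otimes\RG(Y,\cO_Y))$. A \emph{coefficient vector} for $(x,\phi)$ is any $a=\sum a_\beta e_\beta\in F_0$ that represents
\[
(1\otimes\phi)(\theta_Y(x))\in H^0(F)=F_0/\partial F_1 .
\]
\end{defn}

Since $\epsilon\theta_Y$ is the inclusion $\cL^N\subseteq\cO_Y$, a coefficient vector satisfies
\begin{equation}\label{eq:cx}
cx=\sum_{|\beta|=k}a_\beta f^\beta .
\end{equation}
The next lemma says that this construction is always available after enlarging the residue field.

\begin{lemma}\label{lem:setup}
Let $I$ be a nonzero proper ideal with $\ell(I)\leq n$, let $x\in\ov{I^N}$, and let $c\in\ft(R)$. Let $R\to R'$ be a flat local map to a Noetherian local domain with infinite residue field. Then $IR'$ has a reduction $J=(f_1,\dotsc,f_n)$. Moreover, there is a blowup $Y$ of $\Spec R'$ on which $\cL=J\cO_Y$ is invertible and $x$ is a section of $\cL^N$, together with a map $\phi\colon\RG(Y,\cO_Y)\to R'$ such that $\phi\iota=c$.
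\end{lemma}

\begin{proof}
The reduction exists because $\ell(IR')=\ell(I)$. Blow up $I(I^N+xR)$ in $\Spec R$, choose $\phi$ there, and base change to $R'$. Both $I$ and $I^N+xR$ become invertible on $Y$. An invertible ideal has no proper reduction, so $J\cO_Y=I\cO_Y$ and $(I^N+xR)\cO_Y=I^N\cO_Y$.
\end{proof}

This already gives Theorem~\ref{thm:Ep} in all characteristics, with the analytic spread in place of the number of generators.

\begin{prop}\label{prop:easy}
If $I$ is a proper ideal of analytic spread $\ell\geq 1$, then $\ft(R)\spi{(I^{\ell+w})}\subseteq\m I^{w+1}$ for all $w\geq0$.
\end{prop}

\begin{proof}
Let $x\in\spi{(I^{\ell+w})}$ and $c\in\ft(R)$. Apply Lemma~\ref{lem:setup} with $n=\ell$, $k=w+1$ and $R'=R(X)$. By \eqref{eq:cx} we have $cx\in J^k$. Also $(cx)^q$ is integral over $\m J^{kq}$ for some $q$, so the class of $cx$ in degree $k$ of the fiber ring $\bigoplus J^j/\m J^j$ is nilpotent. As $J$ is a minimal reduction, this fiber ring is a polynomial ring. Hence $cx\in\m J^k\cap R\subseteq\m I^k$.
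\end{proof}

To go further, we need a property that distinguishes coefficient vectors from arbitrary solutions of \eqref{eq:cx}.

\begin{lemma}\label{lem:room}
Let $a$ be a coefficient vector, and let $\p\supseteq J$ be a prime with $\ell(J_\p)<n$. Then $a_\beta\in JR_\p$ for all $\beta$.
\end{lemma}

\begin{proof}
The construction commutes with flat base change, so we may replace $R$ by $R_\p(X)$. Then $J$ has a reduction $(g_1,\dotsc,g_{n-1})$, and the $g_j$ also generate $\cL$. Write $g_j=\lambda_j(f)$, where the $\lambda_j$ are linear forms over $R$. Carry out the construction for $g_1,\dotsc,g_{n-1}$ and the exponent $k+1$. This leaves $N$ unchanged, and yields $\mathbb F'$, $F'$, $\epsilon'$, $G'$, $\theta'_Y$ and a coefficient vector $a'$ for $(x,\phi)$.

Substituting the $\lambda_j$ for the variables turns $\mathbb F'$ into a complex of graded free $R[X_1,\dotsc,X_n]$-modules with an augmentation to $(X_1,\dotsc,X_n)^k$. Since $\mathbb F$ is a resolution, the augmentation lifts to a degree-preserving chain map to $\mathbb F$. The entries of this map are linear forms, because $\mathbb F'_i$ is generated in degree $k+1+i$.

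Specializing gives a chain map $\psi\colon F'\to F$ with entries in $J$ and with $\epsilon\psi=\epsilon'$. It carries $G'_i=F'_i\otimes\cL^{n-2-i}$ into $G_i$. Therefore $\theta_Y=\psi\theta'_Y$, and $a\in\psi(a')+\partial F_1\subseteq JF_0$.
\end{proof}

\section{The Huneke-Itoh theorem for arbitrary ideals}

The theorem of Huneke \cite[Theorem 4.7]{Hu} and Itoh \cite[Theorem 1]{It} states that $J^k\cap\ov{J^{k+1}}=\ov J J^k$ when $J$ is generated by a regular sequence. We prove a version for any ideal with $n$ generators, in which a hypothesis is needed only at the primes of height less than $n$.

\begin{lemma}\label{lem:graded}
Let $A$ be a finitely generated $\mathbb N$-graded domain over an infinite field $A_0=\kappa$. Let $T_1,\dotsc,T_n$ be a homogeneous system of parameters, all of degree $e$. If $\sum_{|\beta|=k}\alpha_\beta T^\beta=0$ with all $\alpha_\beta\in A_h$, where $h<e$, then all $\alpha_\beta$ are zero.
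\end{lemma}

\begin{proof}
Put $\Phi(X)=\sum\alpha_\beta X^\beta$. Then $\Phi(1,0,\dotsc,0)\,T_1^k\in(T_2,\dotsc,T_n)$. By Ratliff's theorem \cite[\S 5.4]{HS}, in a locally formally equidimensional ring the integral closure of an ideal generated by parameters has no embedded primes. So $T_1$ is a nonzerodivisor modulo $\ov{(T_2,\dotsc,T_n)}$, and $\Phi(1,0,\dotsc,0)$ lies in this ideal. The ideal is contained in $A_{\geq e}$, as one sees from the valuation given by the lowest degree. Hence $\Phi(1,0,\dotsc,0)=0$.

The same argument applies after any invertible $\kappa$-linear change of the $T_i$. Thus $\Phi$ vanishes at every nonzero point of $\kappa^n$, and so $\Phi=0$.
\end{proof}

\begin{thm}\label{thm:HI}
Let $R$ be universally catenary, let $J=(f_1,\dotsc,f_n)$, and suppose that
\[
y=\sum_{|\beta|=k}a_\beta f^\beta\in\ov{J^{k+1}} .
\]
If all the $a_\beta$ lie in $\ov JR_\p$ for every prime $\p$ of height less than $n$, then they all lie in $\ov J$.
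\end{thm}

\begin{proof}
We may assume that $J$ is nonzero and proper. Let $\fa$ be the ideal generated by the $a_\beta$. The hypothesis says that $\hgt(\ov J:\fa)\geq n$, so it passes to $R(X)$. Hence we may assume that all the residue fields $\kappa(\p)$ of $R$ are infinite.

Let $s$ be the minimum of $v(\fa)/v(J)$ over the Rees valuations $v$ of $J$. Suppose that $s<1$. Choose a Rees valuation $v$ attaining $s$, with valuation ring $V$ and center $\p$. Put $e=v(J)$, $h=v(\fa)<e$ and $\kappa=\kappa(\p)$. Since $\fa\not\subseteq\ov JR_\p$, we have $\hgt\p\geq n$.

The associated graded ring of $V$ is a domain. In it, let $T_i$ be the class of $f_i$ in degree $e$, and let $\alpha_\beta$ be the class of $a_\beta$ in degree $h$. Not all the $\alpha_\beta$ vanish. Since $v(y)\geq(k+1)e>ke+h$, we have $\sum\alpha_\beta T^\beta=0$. This will contradict Lemma~\ref{lem:graded} once we know that the $T_i$ are a system of parameters of $A=\kappa[T_i,\alpha_\beta]$ and that $A_0=\kappa$.

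Say $v(f_1)=e$. Then $V$ is a localization of the normalization of $R[J/f_1]$ at a prime of height one. So its residue field is algebraic over $\kappa(T_2/T_1,\dotsc,T_n/T_1)$. As $R$ is universally catenary, the dimension formula shows that this residue field has transcendence degree $\hgt\p-1\geq n-1$ over $\kappa$ \cite[\S 10.4]{HS}. Hence $T_1,\dotsc,T_n$ are algebraically independent over $\kappa$.

If $h=0$, then $\alpha_\beta\in\kappa$ and we are done. If $h>0$, the minimality of $s=h/e$ over \emph{all} Rees valuations gives $a_\beta^e\in\ov{J^h}$. So there is an equation
\[
a_\beta^{em}+c_1a_\beta^{e(m-1)}+\dots+c_m=0,\qquad c_i\in J^{ih}.
\]
The class of $c_i$ in degree $ieh$ lies in $\kappa[T_1,\dotsc,T_n]$. Taking the class of the equation in degree $meh$ shows that $\alpha_\beta$ is integral over $\kappa[T_1,\dotsc,T_n]$, as required.

Therefore $s\geq1$, which means that $\fa\subseteq\ov J$.
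\end{proof}

\section{Integral closure as a coefficient ideal}

Recall that $I_{<n}$ is the intersection of the primary components of $I$ of height less than $n$. It consists of the elements lying in $IR_\p$ for all primes $\p$ of height less than $n$. The next theorem contains Theorem~\ref{thm:main}(1). Applied to a reduction of $I$, it also extends the containment of Aberbach and Hosry to all pseudo-rational rings.

\begin{thm}\label{thm:closure}
Let $R$ be universally catenary, let $n\geq2$, and let $I$ be a proper ideal with $\ell(I)\leq n$. Then for all $w\geq0$,
\[
\ft(R)\,\ov{I^{n+w}}\subseteq(\ov I\cap I_{<n})\,I^{w+1}.
\]
\end{thm}

\begin{proof}
We may assume $I\neq0$. Let $x\in\ov{I^{n+w}}$ and $c\in\ft(R)$. Apply Lemma~\ref{lem:setup} with $k=w+1$ and $R'=R(X)$, and let $a$ be a coefficient vector. Analytic spread is at most the dimension, so Lemma~\ref{lem:room} gives $a_\beta\in J_{<n}\subseteq I_{<n}R'$. Since $n\geq2$,
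\[
\sum a_\beta f^\beta=cx\in\ov{J^{n+k-1}}\subseteq\ov{J^{k+1}} .
\]
By Theorem~\ref{thm:HI}, $a_\beta\in\ov J=\ov IR'$. Thus $cx\in(\ov I\cap I_{<n})I^kR'$, and we contract to $R$.
\end{proof}

\begin{cor}\label{cor:closed}
Let $R$ be pseudo-rational, and let $I$ be an integrally closed ideal of analytic spread $\ell\geq2$. Then $\ov{I^{\ell+k-2}}\subseteq I^k$ for all $k\geq1$.
\end{cor}

\begin{proof}
The case $k=1$ is clear. For $k\geq2$, take $w=k-2$ above.
\end{proof}

The exponent here is optimal for all $\ell,k\geq2$. Indeed, the ring
\[
\mathbb C[[x_1,\dotsc,x_\ell,z]]/(z^2-x_1^{2\ell-2}-\dots-x_\ell^{2\ell-2})
\]
has a rational singularity, being an isolated weighted homogeneous hypersurface singularity with $a$-invariant $-1$. In it, $zx_1^{k-2}\in\ov{\m^{\ell+k-3}}\setminus\m^k$.

Theorem~\ref{thm:closure} also applies to rings with bad singularities. For instance, if $R$ is complete of characteristic $p$, then $\ft(R)$ contains every test element $c$. To see this, note that for each blowup $Y$, some module-finite extension of domains $R\to S$ factors through $\RG(Y,\cO_Y)$ \cite[Theorem 1.5]{Bh12}. If $E$ is the injective hull of the residue field, then $c$ kills the kernel of $E\to E\otimes S$. By Matlis duality, some $R$-linear map $S\to R$ sends $1$ to $c$.

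Epstein deduces Theorem~\ref{thm:Ep} from the containment $\spi{(I^{n+w})}\subseteq\spt{(I^{w+1})}$, valid for proper $n$-generated ideals in any local ring of characteristic $p$ \cite[Proposition 7.4]{Ep}. Here $x\in\spt K$ means that $x^{q_0}\in(\m K^{[q_0]})^*$ for some power $q_0$ of $p$. For $n\geq2$, the left side of this containment can also be enlarged to $\ov{I^{n+w}}$. Indeed, for $x\in\ov{I^{n+w}}$ there is a $c$ outside all minimal primes with
\[
cx^q\in I^{(n+w)q}\subseteq I^{(n-1)q}(I^{w+1})^{[q]}
\]
for all large powers $q$ of $p$, by the pigeonhole principle. Hence $x^{q_0}\in\bigl(I\,(I^{w+1})^{[q_0]}\bigr)^*$ as soon as $q_0\geq n$.

\section{The special part as a coefficient ideal}

In this section we prove Theorem~\ref{thm:main}(2) for excellent rings with perfect residue field. We show that the entries of a coefficient vector can be moved into $\spi J$ by subtracting a boundary. This is in the spirit of the special decomposition of tight closure of Huneke and Vraciu \cite{HV}, which has the same hypothesis on the residue field.

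By an \emph{alteration} of a domain $A$ we mean an integral scheme $W$ that is projective, surjective and generically finite over $\Spec A$, with its function field embedded in a fixed algebraic closure of the fraction field of $A$. Alterations form a directed set under domination. Let $A^+$ be the integral closure of $A$ in that algebraic closure.

The following theorems are used only in this section. In them, $(A,\n)$ is a localization of a complete normal local domain, and $h=\dim A$.

\begin{enumerate}
\item[(a)] If $A\supseteq\mathbb Q$, then every alteration is dominated by a regular one \cite{Hi}. For regular $W$ we have $H^i(W,\omega_W)=0$ for $i>0$ \cite[Theorem B]{Mu}. By duality, $H^i_\n(\RG(W,\cO_W))=0$ for $i<h$.
\item[(b)] If $A/\n$ has characteristic $p>0$, then $H^i_\n(A^+)=0$ for $i<h$ (\cite{HH92} and \cite[Theorem 5.1]{Bh20}).
\item[(c)] If $A$ has characteristic $p>0$, then every alteration $W$ has a finite cover $W'$ that kills $H^i(W,\cO_W)$ for $i>0$ \cite[Theorem 1.5]{Bh12}. In mixed characteristic $(0,p)$, there is a finite cover $W'$ such that $\RG(W,\cO_W/p)\to\RG(W',\cO_{W'}/p)$ factors through $H^0(W',\cO_{W'})/p$ \cite[\S 3]{Bh20}.
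\end{enumerate}

The next lemma is a depth argument. For related factorizations involving big Cohen-Macaulay algebras, see \cite{MMRS} and \cite{Sc}.

\begin{lemma}\label{lem:compare}
Let $R$ be complete and normal, let $Y$ be the blowup of a nonzero ideal, and let $\phi\colon\RG(Y,\cO_Y)\to R$ satisfy $\phi\iota=c$. Then there is an alteration $W$ dominating $Y$ such that the pullback $\rho\colon\RG(Y,\cO_Y)\to\RG(W,\cO_W)$ satisfies $\rho\iota\phi=c\rho$.
\end{lemma}

\begin{proof}
Let $B$ be the colimit of the complexes $\RG(W,\cO_W)$ over all alterations, computed with Godement resolutions. We claim that for every prime $\p$,
\[
H^i_{\p R_\p}(B_\p)=0\qquad\text{for }i<\hgt\p .
\]
Every alteration of $A=R_\p$ extends to one of $R$, so $B_\p$ is the corresponding colimit for $A$. If $A\supseteq\mathbb Q$, the claim follows from (a). Otherwise consider the map $A^+=H^0(B_\p)\to B_\p$. By (c), it is a quasi-isomorphism in characteristic $p$. In mixed characteristic it is a quasi-isomorphism modulo $p$, so $p$ acts invertibly on the cohomology of its cone. In both cases it is an isomorphism on local cohomology, and the claim follows from (b).

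Consequently, the $j$th term of a minimal injective resolution of $B$ involves only primes of height at most $j$.

Let $C$ be the cone of $\iota$. Its cohomology modules are $H^j(Y,\cO_Y)$ for $j\geq1$. The fiber of $Y$ over a nonzero prime $\p$ has dimension less than $\hgt\p$, so $H^j(C)$ is supported at primes of height greater than $j$. Hence $\Ext^j_R(H^j(C),B)=0$ for all $j$, and therefore $\Hom_{D(R)}(C,B)=0$.

Since $(\iota\phi-c)\iota=0$, the map $\iota\phi-c$ factors through some $\gamma\colon C\to\RG(Y,\cO_Y)$. The complex $C$ is bounded with finitely generated cohomology, so $\Hom_{D(R)}(C,-)$ commutes with filtered colimits of complexes in nonnegative degrees. As $\gamma$ becomes zero in $B$, we get $\rho\gamma=0$ for some $W$.
\end{proof}

\begin{lemma}\label{lem:sh}
Let $R$ be excellent and normal with perfect residue field $\kappa$, and let $R'$ be the completion of its strict henselization. Then $R'$ is a normal domain with algebraically closed residue field, and $\spi{(IR')}=\spi IR'$ for every ideal $I$.
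\end{lemma}

\begin{proof}
The map $R\to R'$ is regular, and $R'/\m R'=\ov\kappa$. So $R'$ is normal, and $\ov{IR'}=\ov IR'$ \cite[\S 19.5]{HS}. Put $K=\ov I$. An equation of integral dependence shows that $x\in\spi I$ if and only if $x\in K$ and $x^q\in\m K^q$ for some $q$. In other words, $\spi I/\m K$ is the degree one part of the nilradical of $\bigoplus K^j/\m K^j$. Since $\kappa$ is perfect, this nilradical commutes with $-\otimes_\kappa\ov\kappa$.
\end{proof}

\begin{thm}\label{thm:special}
Let $R$ be excellent and normal with perfect residue field. Let $n\geq2$ and $w\geq 0$, and let $I$ be a proper ideal with $\ell(I)\leq n$. Then
\[
\ft(R)\,\spi{(I^{n+w})}\subseteq\spi I\,I^{w+1}.
\]
If $n\geq3$, then $\ft(R)\,\ov{I^{n+w}}\subseteq\spi I\,I^{w+1}$.
\end{thm}

\begin{proof}
We may assume $I\neq0$. Put $k=w+1$ and $N=n+w$. Let $c\in\ft(R)$ and $x\in\ov{I^N}$, and assume that $n\geq3$ or $x\in\spi{(I^N)}$. By Lemmas~\ref{lem:setup} and~\ref{lem:sh} and faithful flatness, we may assume that $R$ is complete and normal with algebraically closed residue field $\kappa$, and that $J$, $Y$ and $\phi$ are as in Section~\ref{sec:vectors}. We must show that $cx\in\spi JJ^k$.

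Let $a$ be a coefficient vector, and choose $W$ as in Lemma~\ref{lem:compare}. Then the image of $a$ in the hypercohomology group $H^0(W,F\otimes\cO_W)$ is $c\,\theta_W(x)$. From here on, $\cL$ and $G$ are formed on $W$.

Let $Z$ be the reduced closed fiber of $W$, with ideal sheaf $\cI\supseteq\cL$. The ring $H^0(W,\cO_W)$ is a domain that is finite over the complete ring $R$, so it is local. By Zariski's connectedness theorem $Z$ is connected, and hence $H^0(Z,\cO_Z)=\kappa$. The complex $F\otimes\cO_W$ has the two-term quotient
\[
Q=\bigl[\,F_1\otimes\cO_Z\xrightarrow{\ \partial\ }F_0\otimes\cO_W/\cI\cL\,\bigr].
\]

We claim that $\theta_W(x)$ maps to zero in $H^0(W,Q)$. If $n\geq3$, then $\cL^{n-1}\subseteq\cI\cL$ and $\cL^{n-2}\subseteq\cI$, so the map $G\to Q$ is zero. Suppose instead that $x\in\spi{(J^N)}$. Locally $x=x_0f^N$, where $f$ generates $\cL$, and a power of $x_0$ is integral over $\m\cO_W$. So $x$ is a section of $\cI\cL^N$. Since $G\to\cL^N\to0$ is locally split, $\cI G$ resolves $\cI\cL^N$, and $\theta_W(x)$ comes from $H^0(W,\cI G)$. But $\cI G\to Q$ is zero because $n\geq2$. This proves the claim.

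Thus $a$ maps to zero in $H^0(W,Q)$. From the exact sequence
\[
F_1\otimes\kappa\xrightarrow{\ \partial\ }F_0\otimes H^0(W,\cO_W/\cI\cL)\longrightarrow H^0(W,Q)
\]
we get an element $b\in F_1$ such that every entry $y$ of $a-\partial b$ is a section of $\cI\cL$. Choose $q$ with $\cI^q\subseteq\m\cO_W$. Then $y^q\in\m J^q\cO_W$. Since $W$ is proper and surjective over $\Spec R$, the valuative criterion gives $y^q\in\ov{\m J^q}$, so $y\in\spi J$. Therefore
\[
cx=\epsilon(a)=\epsilon(a-\partial b)\in\spi JJ^k.\qedhere
\]
\end{proof}

We do not know whether excellence and the hypothesis on the residue field can be dropped for all pseudo-rational rings. The next section removes them for regular rings.

\section{Powers of the maximal ideal in regular rings}

In a regular ring we get a quantitative statement, by applying Theorem~\ref{thm:closure} to an extended Rees algebra.

\begin{thm}\label{thm:regular}
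Let $R$ be regular, and let $I\subseteq\m^r$ be an ideal of analytic spread $\ell\geq2$, where $r\geq 1$. Then for all integers $w\geq0$ and rational $s\geq0$,
\[
\ov{\m^sI^{\ell+w}}\subseteq\ov{\m^{s+r(\ell-2)}I}\;I^{w+1}.
\]
\end{thm}

\begin{proof}
Write $s=h/q$ with integers $h\geq 0$ and $q\geq1$. Put $N=\ell+w$ and $s'=s+r(\ell-2)$. Consider the graded ring
\[
S=R[u,\m u^{-q}]=\bigoplus_{j\in\mathbb Z}\m^{\lceil j/q\rceil}u^{-j},
\]
where $\m^i=R$ for $i\leq0$. It is regular, because $S/uS\cong\operatorname{gr}_\m R$ and $S[u^{-1}]=R[u,u^{-1}]$ are regular.

Let $K=Iu^{-qr}S$. Its Rees algebra is isomorphic to that of $IS$, which is a quotient of $\bigl(\bigoplus I^j\bigr)\otimes_RS$. So each localization of $K$ is the unit ideal or has analytic spread at most $\ell$. Theorem~\ref{thm:closure}, applied to the local rings of $S$, gives $\ov{K^N}\subseteq\ov K\,K^{w+1}$.

Let $x\in\ov{\m^sI^N}$ and put $x'=xu^{-h-qrN}$. Then $(x')^q$ is integral over $(\m u^{-q})^hK^{qN}$. As $S$ is normal, $x'\in S$ and $x'\in\ov{K^N}$. The ideal $\ov K$ is homogeneous, so on taking homogeneous components we can write $x=\sum b_jy_j$ with $y_j\in I^{w+1}$ and
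\[
b_ju^{-h-qr(\ell-1)}=b_ju^{-qs'-qr}\in\ov K .
\]
A homogeneous equation of integral dependence for this element yields
\[
b_j^m+c_1b_j^{m-1}+\dots+c_m=0,\qquad c_i\in\m^{\lceil is'\rceil}I^i .
\]
Hence $v(b_j)\geq s'v(\m)+v(I)$ for every discrete valuation $v$ that is nonnegative on $R$. That is, $b_j\in\ov{\m^{s'}I}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is contained in Theorem~\ref{thm:closure}, and the excellent case of (2) is contained in Theorem~\ref{thm:special}.

Let $R$ be regular. If $x\in\spi{(I^{\ell+w})}$, then $x\in\ov{\m^sI^{\ell+w}}$ for some $s>0$. The coefficient ideal in Theorem~\ref{thm:regular} is then contained in $\spi I$. Its elements have $\m$-adic order at least $s+r(\ell-1)$, so it is also contained in $\m^{r(\ell-1)+1}$. This gives (3) and the first statement of (2). For the second statement of (2), take $s=0$ and $r=1$.
\end{proof}

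If $r$ is the order of $I$, then $\m I^{\ell+w}$ and $\m^{r(\ell-1)+1}I^{w+1}$ have the same order. So the exponent of $\m$ in Theorem~\ref{thm:main}(3) is then the best possible for every individual ideal $I$.

\section{Sharpness}

Counting degrees might suggest that the coefficients lie in $\ov{I^{\ell-1}}$, or at least in a power of $I$ that grows with $\ell$. The following examples rule this out. For $\ell=3$ they resemble the ideal that Huckaba and Huneke \cite{HuHu} use to obtain a normal Rees algebra that is not Cohen-Macaulay.

\begin{prop}\label{prop:example}
Let $R$ be regular, let $2\leq\ell\leq\dim R$, and let $w\geq0$. There is an ideal $I$ with $\ell$ generators and analytic spread $\ell$ such that
\[
\ov{I^{\ell+w}}\not\subseteq I\,\ov{I^t}\qquad\text{for every rational }t>w+1 .
\]
\end{prop}

\begin{proof}
Put $m=\ell-2$. Let $y_1,\dotsc,y_m,z_1,z_2$ be part of a regular system of parameters, and let $\q$ be the ideal they generate. If $\ell=2$, then $I=\q$ works, so assume $m\geq1$. Put $N=\ell+w$ and $D=mN+1$, and choose a prime number $e>D^2$. Define
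\[
g_i=\prod_{j=1}^D(y_i-z_1^j),\qquad g=(y_1\cdots y_m)^N+z_2^e,
\]
and
\[
I=(g_1,\dotsc,g_m,z_1g,z_2g)\ \subseteq\ \fg=(g_1,\dotsc,g_m,g).
\]

\smallskip
\noindent\emph{Step 1: $\ov{I^t}\subseteq\fg^{\lceil t\rceil}$ for all $t$.}
The radical of $\fg+(z_1)$ is $\q$, so $g_1,\dotsc,g_m,g,z_1$ is a regular sequence. Let $\p$ be a minimal prime of $\fg$. Then $z_1\notin\p$, so $\p$ contains exactly one factor $y_i-z_1^{j_i}$ of each $g_i$. The quotient of $R$ by these $m$ factors is a regular local ring in which $z_1,z_2$ are part of a regular system of parameters. The image of $g$ there is $z_1^b+z_2^e$, where $b=N\sum j_i$ satisfies $1\leq b<e$.

Give $z_1$ and $z_2$ the weights $e$ and $b$, and give the remaining parameters weight one. The associated graded ring is a polynomial ring over a field, and the initial form $Z_1^b+Z_2^e$ is irreducible since $\gcd(b,e)=1$. So $z_1^b+z_2^e$ is a prime element, and $\fg R_\p=\p R_\p$.

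An element of $\ov{I^t}$ therefore has order at least $\lceil t\rceil$ in each such $R_\p$, and lies in $\fg^{\lceil t\rceil}R_\p$. The powers of the complete intersection $\fg$ have no embedded primes, so Step 1 follows.

\smallskip
\noindent\emph{Step 2: $\q g\subseteq\ov I$.}
We have $g_i\in y_i^D+z_1\q^{D-1}$. So for $M\geq mD$,
\[
\q^M=(z_1,z_2)\q^{M-1}+(g_1,\dotsc,g_m)\q^{M-D}.
\]
Multiplying by $g\in\q^{D-1}$ gives $(\q g)\q^{M-1}\subseteq I\q^{M-1}$, and the determinant trick applies. In particular,
\[
x=(y_1g)^N\in\ov{I^N}.
\]

\smallskip
\noindent\emph{Step 3: $x\notin I\fg^{w+2}$.}
Modulo $(g_1,\dotsc,g_m)$, the ideal $I\fg^{w+2}$ is $(z_1,z_2)g^{w+3}$, and $g$ is a nonzerodivisor. Since $N-(w+3)=m-1$, the relation $x\in I\fg^{w+2}$ would give
\[
y_1^Ng^{m-1}\in(g_1,\dotsc,g_m,z_1,z_2)=(y_1^D,\dotsc,y_m^D,z_1,z_2).
\]
Modulo $z_2$, the left side is $y_1^{mN}(y_2\cdots y_m)^{(m-1)N}$. All of these exponents are less than $D$, so this is impossible.

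\smallskip
The three steps show that $x\in\ov{I^N}\setminus I\,\ov{I^t}$ for $t>w+1$. Finally, if $\ell(I)\leq\ell-1$, then Theorem~\ref{thm:closure} with $n=\ell-1$ would give $x\in\ov I\,I^{w+2}\subseteq I\fg^{w+2}$. So $\ell(I)=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Put $w=N-\ell$. If both inequalities hold, then $w\geq k-1\geq0$ and $t\leq w+2-k$. By Theorem~\ref{thm:main}(1),
\[
\ov{I^N}\subseteq\ov I\,I^{w+1}\subseteq\ov{I^{w+2-k}}\,I^k\subseteq\ov{I^t}\,I^k .
\]

Conversely, suppose that the containment holds for all ideals of analytic spread $\ell$. Let $x_1,\dotsc,x_\ell$ be part of a regular system of parameters, and let $I=(x_1^\ell,\dotsc,x_\ell^\ell)$. Then
\[
x_1^{\ell(k-1)}(x_1\cdots x_\ell)^{\ell-1}\in\ov{I^{\ell+k-2}}\setminus I^k .
\]
This forces $k\leq N-\ell+1$, and in particular $w\geq0$. Now let $I$ be the ideal of Proposition~\ref{prop:example}. Since $\ov{I^t}\,I^k\subseteq I\,\ov{I^{t+k-1}}$, we must have $t+k-1\leq w+1$, which is the second inequality.
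\end{proof}

\end{document}
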